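\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tN}{\widetilde N}
\newcommand{\tp}{\widetilde p}
\newcommand{\hp}{\widehat p}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Oscillating radial solutions for Pucci's operators]
{The exact range and the uniqueness of oscillations\\ in the radial Lane--Emden equation\\ for Pucci's operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34C07, 34A36, 35J60, 35B33}
\keywords{Pucci's operators, pseudo-slow decay, piecewise quadratic systems, limit cycles, Poincar\'e half-maps}

\begin{abstract}
We settle the alternative between slow and pseudo-slow decay, left open by Felmer and Quaas, for the Lane--Emden equation with Pucci's minimal operator: above the critical exponent, entire radial solutions always decay slowly. For both Pucci operators, we determine the exponents that admit log-periodic radial solutions and, apart from one exponent, we prove that such a solution is unique up to scaling. In the presence of a weight $|x|^a$, these conclusions are equivalent to a single inequality, which holds for $-1<a\le1$ and fails for large $a$.
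\end{abstract}

\maketitle

\section{Introduction}

The classification of radial solutions of the Lane--Emden equation is one of the oldest applications of phase plane analysis. For the Laplacian, the associated planar system has periodic orbits only at the Sobolev exponent. For Pucci's extremal operators the system is merely piecewise smooth, it has limit cycles, and the classification depends on counting them.

Consider positive radial solutions of
\begin{equation}\label{pde}
\M^{\pm}(D^2u)+|x|^au^p=0,\qquad x\in\R^N,\quad N\ge3,\quad a>-1,\quad p>1,
\end{equation}
possibly singular at the origin. Here, $0<\lambda<\Lambda$, the operator $\M^+$ is $\Lambda$ times the sum of the positive eigenvalues plus $\lambda$ times the sum of the negative ones, and $\M^-$ is obtained by exchanging $\lambda$ and $\Lambda$. Set
\[
(\kappa,\e)=\begin{cases}(\lambda/\Lambda,-1)&\text{for }\M^+,\\ (\Lambda/\lambda,\,1)&\text{for }\M^-,\end{cases}
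\qquad \tN=\kappa(N-1)+1,\qquad \alpha=\frac{2+a}{p-1},
\]
so that $\e=\sgn(\tN-N)$. As usual, we assume $\tN>2$, and we write
\[
p_s=\frac{\tN+a}{\tN-2},\qquad \tp=\frac{\tN+2+2a}{\tN-2},\qquad p_N=\frac{N+2+2a}{N-2}.
\]
After multiplying $u$ by a constant, the negative eigenvalues have coefficient one. For a decreasing solution $u(r)$, the variables $X=-pru'/u$, $Y=-r^{1+a}u^p/u'$, and $t=\log r$ then satisfy
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\dot X=X\,(1-w+X/p),\\[2pt]
\dot Y=Y\,(1+a+w-X),
\end{array}\right.
\qquad
w=\begin{cases}\kappa(N-1-Y)&\text{if }Y\le N-1,\\ N-1-Y&\text{if }Y\ge N-1.\end{cases}
\end{equation}
Conversely, an orbit in the open first quadrant determines $u$, up to the scaling $u\mapsto\tau^\alpha u(\tau\,\cdot)$, through $r^\alpha u=(XY/p)^{1/(p-1)}$. The periodic orbits in this quadrant, which are the only ones we consider, correspond to the \emph{log-periodic} solutions, for which $r^\alpha u$ is a nonconstant periodic function of $\log r$. For $p>p_s$, there is also a solution $C_0r^{-\alpha}$.

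The \emph{regular solution} is the one with $u(0)=1$ and $u'(0)=0$. It is \emph{fast decaying} if $r^{\tN-2}u$ has a finite positive limit as $r\to\infty$, \emph{slow decaying} if $r^\alpha u$ does, and \emph{pseudo-slow decaying} if $0<\liminf r^\alpha u<\limsup r^\alpha u<\infty$.

In \cite{FQ}, Felmer \& Quaas proved, for $a=0$, that there is a critical exponent $p^*>p_s$, strictly between $\tp$ and $p_N$, such that the regular solution vanishes at a finite radius if $p<p^*$, is fast decaying if $p=p^*$, and is slow or pseudo-slow decaying if $p>p^*$. For $\M^+$, the decay is pseudo-slow exactly when $p^*<p\le\tp$. For $\M^-$, the alternative was left undecided between $p^*$ and $p_N$. In \cite{MNP}, Maia et al.\ extended these results to every $a>-1$ by means of system \eqref{sys}, and they excluded pseudo-slow decay for $\M^-$ when $p$ is close to $p_N$. They also classified singular solutions, leaving open their existence for $\M^-$, and their type of blow-up for $\M^+$, at exponents between $p^*$ and $p_N$. In \cite{PS}, Pacella \& Stolnicki estimated, for $a=0$, the range of exponents with entire oscillating solutions and improved the bounds on $p^*$. As far as we know, neither the exact range of existence nor the number of periodic orbits has been determined.

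The purpose of this paper is to answer these questions. The answer involves the exponent
\begin{equation}\label{phat}
\hp=\frac{(\tN+a)(N+2+2a)}{(\tN-2)(N+a)},
\end{equation}
which also lies strictly between $\tp$ and $p_N$, and the condition
\[
\text{(C)}:\qquad p^*\ge\hp\ \text{ for }\M^+,\qquad p^*\le\hp\ \text{ for }\M^-.
\]
Our main results are the following.

\begin{theorem}\label{main}
Let $I$ be the open interval with endpoints $\tp$ and $p^*$. The following statements are equivalent:
\begin{enumerate}[(a)]
\item Condition {\rm(C)} holds.
\item For every $p\ne\tp$, system \eqref{sys} has at most one periodic orbit.
\item For $p\ne\tp$, system \eqref{sys} has a periodic orbit if, and only if, $p\in I$.
\end{enumerate}
When they hold, the periodic orbit for $p\in I$ is hyperbolic, attracting for $\M^+$ and repelling for $\M^-$. For $\M^-$, they are also equivalent to:
\begin{enumerate}
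\item[(d)] The regular solution is slow decaying for every $p>p^*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{weights}
Fix the operator, $N$, $\lambda$, and $\Lambda$.
\begin{enumerate}[(a)]
\item If $(1+a)^2\le(N-1)\min\{N,\tN\}$, in particular if $-1<a\le1$, then {\rm(C)} holds with strict inequality.
\item If $a$ is sufficiently large, then {\rm(C)} fails.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $a=0$ or, more generally, assume {\rm(C)}.
\begin{enumerate}[(a)]
\item For $\M^-$ and $p>p^*$, the regular solution satisfies $r^\alpha u\to C_0$ as $r\to\infty$, and $C_0r^{-\alpha}$ is the only radial solution that tends to infinity at the origin.
\item For $\M^+$ and $p_s<p<p^*$, every radial solution that tends to infinity at the origin satisfies $r^\alpha u\to C_0$ as $r\to0$.
\end{enumerate}
\end{corollary}

Let us explain the dynamical role of the three exponents. At $p=\tp$, the interior equilibrium of \eqref{sys} is a center, and this is why $\tp$ is set apart. At $p=p^*$, three saddles are joined in a polycycle. At $p=\hp$, the product of their hyperbolicity ratios equals one. Thus, Theorem \ref{main} says that the position of this product with respect to one, at the single exponent $p^*$, decides uniqueness for all exponents.

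By Theorem \ref{weights}(b), a strong weight produces two periodic orbits for some exponents and, for $\M^-$, pseudo-slow decaying entire solutions. We do not determine the maximum number of periodic orbits in that case, nor the exact set of weights satisfying (C).

\begin{remark}
The arXiv version of \cite{MNP} states that there are infinitely many periodic orbits at $p=p^*$. Theorem \ref{main} shows that, under {\rm(C)}, there are none. That statement plays no role here. From \cite{FQ,MNP} we only use the correspondence between solutions and orbits, and the existence of an exponent $p^*>p_s$, strictly between $\tp$ and $p_N$, at which the regular solution is fast decaying.
\end{remark}

The results are proven in Section \ref{sec:proof}, by comparing two Poincar\'e half-maps through an integral formula for their derivatives. The tools are prepared in Section \ref{sec:prel}. The parametrization of a half-orbit by the width of its chords, with the resulting differential equation and integral formula, is adapted from the study of classical Li\'enard systems in \cite[Section 2]{OAI}. The profiles of Subsection \ref{sec:profiles} are a version of Filippov's transformation (see \cite{ZDHD}).

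\section{Separatrices and Poincar\'e half-maps: some preliminary results}\label{sec:prel}

Subsection \ref{sec:sep} describes the equilibria and separatrices of \eqref{sys}. The integral formula for the half-maps is obtained in Subsection \ref{sec:arcs}, the profiles are introduced in Subsection \ref{sec:profiles}, and a displacement function is defined in Subsection \ref{sec:disp}.

For $p\le p_s$, the open quadrant contains no equilibrium and so no periodic orbit. Hence, we assume $p>p_s$ from now on. Put
\[
n=N-1,\qquad c=\frac{p-1}p,\qquad \mu=\frac{p+1}{p-1},\qquad s=\log Y,
\]
and consider the following functions of $Y$:
\[
f=1+a+w,\qquad g=c\,(1+\alpha-w),\qquad h=-\frac{dw}{ds}>0,
\]
\[
A=2\alpha+1-w-h=\begin{cases}A_1:=2\alpha+2-N&\text{if }Y>n,\\ A_2:=2\alpha+2-\tN&\text{if }Y<n.\end{cases}
\]
Notice that $f>0$ exactly when $Y<N+a$. Direct computations give
\begin{equation}\label{id1}
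\dot s=f-X,\qquad \dot X/X=g-\dot s/p,
\end{equation}
\begin{equation}\label{id2}
f=p\alpha-g/c,\qquad h=\alpha-A+g/c,\qquad f/p-h=A-\mu g.
\end{equation}
The vector field is locally Lipschitz, and its divergence in the coordinates $(\log X,s)$ is $X/p-h$. We will also need the quantity
\begin{equation}\label{xi}
\xi:=\alpha A_1+(N+a-\alpha)A_2=(N+\tN+2a)\alpha-(N+a)(\tN-2),
\end{equation}
which satisfies $\sgn(\xi)=\sgn(\hp-p)$.

\subsection{Equilibria and separatrices}\label{sec:sep}

The only equilibrium in the open quadrant is $E=(X_0,Y_0)$, where $X_0=p\alpha$ and $Y_0\in(0,n)$ is the zero of $g$. Its linearization has positive determinant and trace $A_2$. Thus, $E$ is a source for $p<\tp$ and a sink for $p>\tp$. The invariant axes contain three saddles:
\begin{equation}\label{saddles}
\begin{array}{lll}
\text{saddle}&\text{stable eigenvalue}&\text{unstable eigenvalue}\\[2pt]
O=(0,0)&-(\tN-2)&\tN+a\\
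S_1=(0,N+a)&-(N+a)&2+a\\
S_2=(p(\tN-2),0)\quad&\tN+a-p(\tN-2)\quad&\tN-2.
\end{array}
\end{equation}
The axes carry connections from $S_2$ to $O$ and from $O$ to $S_1$. The only separatrices in the open quadrant are an unstable separatrix $\Gamma$ of $S_1$ and a stable separatrix $\Upsilon$ of $S_2$. The regular solution corresponds to $\Gamma$, and it is fast decaying exactly when $\Gamma=\Upsilon$ (see \cite[Section 3]{MNP}).

In the open quadrant, $\dot Y<0$ for $Y\ge N+a$ and $\dot X>0$ for $X\ge p(\tN-2)$. Therefore, periodic orbits and connections from $S_1$ to $S_2$ lie in
\[
B=(0,p(\tN-2))\times(0,N+a).
\]

\begin{remark}\label{shape}
By \eqref{id1}, $\ddot s=-Xg$ whenever $\dot s=0$, and $g$ has the sign of $Y-Y_0$. So, along a nonconstant orbit, the critical points of $Y$ are nondegenerate maxima above the line $Y=Y_0$ and nondegenerate minima below it. On that line, $\dot s=X_0-X$. Consequently, a periodic orbit crosses the line once on each side of $E$, and $Y$ has exactly two critical points along it.
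\end{remark}

\begin{proposition}\label{prop:sep}
The following statements hold.
\begin{enumerate}[(a)]
\item If $\Gamma=\Upsilon$, then $\dot Y<0$ along $\Gamma$. Thus, $\Gamma$ is a graph $X=\chi(Y)>f(Y)$ over $0<Y<N+a$.
\item $\Gamma=\Upsilon$ only for $p=p^*$.
\item Let $p\notin\{p^*,\tp\}$. The limit set of a bounded half-orbit is an equilibrium or a periodic orbit. The forward limit set of $\Gamma$ for $p>p^*$, and the backward limit set of $\Upsilon$ for $p<p^*$, is $E$ or a periodic orbit.
\item For every $p\in I$, there is a periodic orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Along $\Gamma$, we have $Y<N+a$ and $Y\to N+a$ as $t\to-\infty$. By Remark \ref{shape}, if $Y$ had critical points, there would be a first one, which would be a minimum $(X_m,Y_m)$, with $\dot X<0$ there. The orbit would then enter the region bounded by its previous part, the $Y$-axis, and the segment $[0,X_m]\times\{Y_m\}$. It could not leave that region, since $\dot Y>0$ in the interior of the segment. This contradicts $Y\to0$.

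(b) Suppose that there is a connection $X=\chi(Y)$ for an exponent $p_0$, and let $K$ be the closure of $\{0<X<\chi(Y),\ 0<Y<N+a\}$. The vector field for an exponent $p$ differs from the one for $p_0$ by $((1/p-1/p_0)X^2,0)$. Hence, $K$ is positively invariant for $p>p_0$ and negatively invariant for $p<p_0$. For $p>p_0$, the set $K$ contains $\Gamma$, because orbits that start near the connection from $O$ to $S_1$ accumulate on $\Gamma$, but it does not contain $S_2$. So at most one exponent has a connection.

(c) The first claim follows from the Poincar\'e--Bendixson Theorem, since $E$ is a sink or a source and a polycycle would require $\Gamma=\Upsilon$. Take $p_0=p^*$ above. For $p>p^*$, we have $\Gamma\subset K$. For $p<p^*$, the saddle $S_2$ is an interior point of the lower side of $K$, and so $\Upsilon\subset K$. In both cases, (b) prevents the limit set from being a saddle.

(d) For $\M^+$ and $p\in I$, we have $p>p^*$ and $E$ is a source. For $\M^-$ and $p\in I$, we have $p<p^*$ and $E$ is a sink. Now apply (c).
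\end{proof}

From \eqref{id1} and \eqref{id2}, one obtains the Pohozaev identity
\begin{equation}\label{poho}
\frac d{dt}\left[X^\mu Y^{\mu-1}\Big(f-\frac{\mu}{\mu+1}X\Big)\right]=A\,X^\mu Y^{\mu-2}\,\dot Y.
\end{equation}
Its integral along a periodic orbit, whose two branches are $X_-(Y)<X_+(Y)$, gives $\int A\,(X_+^\mu-X_-^\mu)Y^{\mu-2}dY=0$. If $p\ne\tp$, then $A_2\ne0$, so the orbit must enter $Y>n$ and $A_1A_2<0$. Since $A_1-A_2=\tN-N$, we have shown the following.

\begin{proposition}\label{prop:signs}
For $p\ne\tp$, every periodic orbit enters the zone $Y>n$, and the existence of one implies
\begin{equation}\label{signs}
\e A_1>0>\e A_2.
\end{equation}
In particular, it implies $\e(p-\tp)>0$.
\end{proposition}

\subsection{An integral formula for the half-maps}\label{sec:arcs}

An \emph{upper arc} is a piece of a nonconstant orbit with endpoints on $Y=Y_0$ and otherwise contained in $Y>Y_0$. A \emph{lower arc} is defined in the same way with $Y<Y_0$. Objects related to upper and lower arcs will carry the indices $1$ and $2$, respectively.

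By Remark \ref{shape}, $Y$ has a single critical point on an arc, called its \emph{vertex}, and $f>0$ on the whole arc. Each horizontal line from $Y=Y_0$ up to, but excluding, the vertex cuts the arc at two points, with abscissas $X_-<f<X_+$. We call the segment between them a \emph{chord}, and the chord on $Y=Y_0$ the \emph{base}. To each chord we associate
\[
\ell=\log(X_+/X_-)\qquad\text{and}\qquad\varphi=f/X_-\in(1,e^\ell),
\]
and we call $\ell$ its \emph{width}. Writing $d_\pm=|f-X_\pm|$, we get from \eqref{id1} that
\begin{equation}\label{branches}
\frac{d\log X_\pm}{ds}=\frac{g}{f-X_\pm}-\frac1p,\qquad
\frac{d\ell}{ds}=-g\Big(\frac1{d_-}+\frac1{d_+}\Big).
\end{equation}
Thus, $\ell$ increases strictly from $0$ at the vertex to a value $L$ at the base, the \emph{width of the arc}, and it can be used to parametrize the chords.

The \emph{Poincar\'e half-map} $P_1$ sends the left abscissa of the base of an upper arc to the right one, and $P_2$ does the same for lower arcs. Near an arc whose vertex is not on $Y=n$, the corresponding half-map is of class $C^1$ and has negative derivative. We write
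\[
\Theta_i=\log\left|\frac{d\log P_i(X)}{d\log X}\right|.
\]

\begin{proposition}\label{prop:integral}
Consider an arc of width $L$ whose vertex is not on $Y=n$, and set $q=A/g-\mu$. For $0<\ell<L$, except at a chord on $Y=n$,
\begin{equation}\label{riccati}
\frac{d\varphi}{d\ell}=\frac{e^\ell-\varphi}{e^\ell-1}\big(\varphi-q\,(\varphi-1)\big),
\end{equation}
and $q$ is integrable with respect to $\ell$ near $L$. Moreover,
\begin{equation}\label{integral}
\Theta=\int_0^L\Psi(\ell,\varphi(\ell))\,d\ell,\qquad
\Psi(\ell,\varphi)=\frac1{\varphi-1}-\frac{\varphi}{e^\ell-\varphi},
\end{equation}
where the integral is understood as improper at $0$. The function $\Psi$ is strictly decreasing in $\varphi\in(1,e^\ell)$.
\end{proposition}

\begin{proof}
By \eqref{id2}, $qg=f/p-h$. Hence, \eqref{branches} gives
\[
\frac{d\log\varphi}{ds}=g\Big(\frac qf-\frac1{d_-}\Big),
\]
and \eqref{riccati} follows on dividing by $d\ell/ds$. The integrability of $q$ holds because $q\,d\ell/ds$ is bounded near the base.

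Define $\Theta(\ell)$ in the same way as $\Theta$, using the transition map between the two ends of the chord of width $\ell$ along the horizontal line that contains it. The variational equations of \eqref{branches} give
\[
\frac{d\Theta}{ds}=g\Big(\frac{X_+}{d_+^2}-\frac{X_-}{d_-^2}\Big).
\]
Since $X_\pm=f\pm d_\pm$, it follows that $d\Theta/d\ell=f/d_--f/d_+-1=\Psi$. By Liouville's formula, $\Theta(\ell)=\log(d_-/d_+)\pm\int(X/p-h)\,dt$, where the integral is taken along the part of the arc beyond the chord. As $\ell\to0$, this integral tends to $0$, and $d_-/d_+\to1$ because the vertex is nondegenerate. This proves \eqref{integral}. The last claim is clear.
\end{proof}

The function $\Psi$ is the same for upper and lower arcs, and it contains no parameter of the system. So, for two arcs of the same width, it suffices to order $\varphi_1$ and $\varphi_2$ in order to compare $\Theta_1$ and $\Theta_2$.

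\subsection{Profiles}\label{sec:profiles}

Fix a chord of an arc, possibly the base, with level $\bar s$, left abscissa $\bar X$, and associated values $\bar\ell$ and $\bar\varphi$. Between this chord and the vertex, set
\[
\rho_\pm=\frac{e^{(s-\bar s)/p}X_\pm}{\bar X},\qquad
F=\frac{e^{(s-\bar s)/p}f}{\bar X},\qquad
z=\frac1{\bar X}\int_{\bar s}^{s}e^{(s'-\bar s)/p}g\,ds'.
\]
For both kinds of arcs, $z$ increases from $0$ at the chord to a value $z^*$ at the vertex. We call $F\colon[0,z^*]\to(0,\infty)$ the \emph{profile} of the chord. By \eqref{id2} and \eqref{branches},
\begin{equation}\label{profile}
\frac{dF}{dz}=q,\qquad \frac{d\log\rho_\pm}{dz}=\frac1{F-\rho_\pm},\qquad
(\rho_-,F,\rho_+)\big|_{z=0}=(1,\bar\varphi,e^{\bar\ell}).
\end{equation}
In addition, $\rho_-<F<\rho_+$ on $[0,z^*)$, and the three functions agree at $z^*$.

\begin{proposition}\label{prop:meet}
If a chord of an upper arc and a chord of a lower arc have the same width and the same value of $\varphi$, then their profiles agree at some $z>0$.
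\end{proposition}

\begin{proof}
Let $z^*=\min\{z_1^*,z_2^*\}$ and suppose that $F_i>F_j$ on $(0,z^*]$, where $\{i,j\}=\{1,2\}$. For either choice of sign, the function $\eta=\log(\rho^j_\pm/\rho^i_\pm)$ vanishes at $0$ and satisfies
\[
\eta'=\frac{F_i-F_j+\rho^i_\pm(e^\eta-1)}{(F_i-\rho^i_\pm)(F_j-\rho^j_\pm)}\quad\text{on }[0,z^*).
\]
The denominator is positive, so $\eta\ge0$. That is, $\rho^i_\pm\le\rho^j_\pm$ on $[0,z^*]$. Now evaluate at $z^*$. If $z^*=z_i^*$, then $F_i=\rho_-^i\le\rho_-^j\le F_j$. If $z^*=z_j^*$, then $F_i\le\rho_+^i\le\rho_+^j=F_j$. Both contradict $F_i>F_j$.
\end{proof}

\subsection{Displacement function}\label{sec:disp}

Let $p\ne\tp$, and let $\gamma$ be a periodic orbit. Its two arcs share their base. Denote by $X_\gamma$ its left abscissa and by $L_\gamma$ its width.

Both half-maps are defined on $(0,X_\gamma]$. To see this, consider the orbit through $(X,Y_0)$, with $0<X<X_\gamma$, and the function $\rho=XY^{1/p}$, which satisfies $\dot\rho=g\rho$. If the forward orbit stayed in $Y_0<Y<N+a$, then $\rho$ would increase along it. It could not tend to infinity, since then $ds/d\log\rho=(f-X)/g\to-\infty$. If the backward orbit stayed in $Y<Y_0$, then it would stay in $B$, and $\rho$ would be bounded and increasing in backward time. In either case, the half-orbit would have a compact limit set in the open quadrant, on which $\rho$ is constant. Such a set lies on $Y=Y_0$ and so reduces to $E$. This is impossible for an orbit outside $\gamma$.

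The width $\log(P_i(X)/X)$ increases strictly to infinity as $X$ decreases to $0$. Let $X_i(L)$, for $L\ge L_\gamma$, be its inverse function. We define the \emph{displacement function} by
\begin{equation}\label{delta}
\delta(L)=\e\log\frac{X_2(L)}{X_1(L)}
=\e\log\frac{P_2(X_2(L))}{P_1(X_1(L))}
=\e\log\frac{\varphi_1(L)}{\varphi_2(L)},
\end{equation}
where $\varphi_1$ and $\varphi_2$ refer to the two arcs of width $L$. Its zeros correspond to $\gamma$ and to the periodic orbits outside $\gamma$. By Proposition \ref{prop:signs}, all these upper arcs have their vertex in $Y>n$. Thus, $\delta$ is of class $C^1$ and
\begin{equation}\label{ddelta}
\delta'(L)=\e\left(\frac1{1+e^{\Theta_1}}-\frac1{1+e^{\Theta_2}}\right).
\end{equation}

\section{Range and uniqueness of periodic orbits}\label{sec:proof}

This section contains the proofs of the main results. We begin with four lemmas. The first three describe the periodic orbits when $\e(p-\hp)\le0$, for every weight. The fourth one will be used to reach the remaining exponents.

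Throughout the section, we write $k=\e A/g=\e(q+\mu)$. Under \eqref{signs},
\begin{equation}\label{ksign}
k>0\ \text{ for }Y<Y_0\text{ and for }Y>n,\qquad k<0\ \text{ for }Y_0<Y<n.
\end{equation}

\begin{lemma}\label{lem:apart}
Assume \eqref{signs} and $\e(p-\hp)\le0$. Consider a chord of an upper arc lying in $Y>n$ and a chord of a lower arc lying in $Y<Y_0$. If $\varphi_1=\varphi_2$ and $k_1\ge k_2$ on these chords, then their profiles do not agree at any $z>0$.
\end{lemma}

\begin{proof}
Along the profile $F_i$, we have $A=A_i$. Put $\beta_i=\e\alpha/A_i$, so that $\beta_1>0>\beta_2$. Since $dg/ds=ch$, we have $F\,dk/dz=-ck\,(f/g)(h/g)$. By \eqref{id2} and $1/g=\e k/A_i$, this reads
\begin{equation}\label{kz}
F_i\,\frac{dk_i}{dz}=-Q_i(k_i),\qquad
Q_i(k)=ck\Big(p\beta_ik-\frac1c\Big)\Big((\beta_i-\e)k+\frac1c\Big).
\end{equation}
Here, $Q_i(k_i)>0$, because $k_i$, $f$, and $h$ are positive. Expanding the products, we get
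\[
Q_1(k)-Q_2(k)=(p-1)(\beta_1-\beta_2)\,k^2\,\big[1+(\beta_1+\beta_2-\e)k\big].
\]
On the upper arc, $f/g>0$ gives $k_1>k_0:=\e A_1/(2+a)>0$. The expression in square brackets is affine in $k$ and equals $1$ at $k=0$. At $k=k_0$ it equals
\[
1+\Big(\frac\alpha{A_1}+\frac\alpha{A_2}-1\Big)\frac{A_1}{2+a}=\frac{\xi}{(2+a)A_2}\le0,
\]
since $\e\xi\ge0$ and $\e A_2<0$. Therefore, it is negative for $k>k_0$, and
\begin{equation}\label{Q}
0<Q_1(k_1)<Q_2(k_1)\quad\text{along the profile }F_1.
\end{equation}

Suppose first that $\e=1$. Then $(F_1-F_2)'=k_1-k_2$. At any point where $k_1=k_2$ and $F_1\ge F_2$, relations \eqref{kz} and \eqref{Q} give $(k_1-k_2)'>0$. Since $F_1=F_2$ and $k_1\ge k_2$ at $z=0$, the difference $k_1-k_2$ is positive for small $z>0$ and cannot have a first positive zero. Hence, $F_1>F_2$ for $z>0$.

Suppose now that $\e=-1$. Then $F_i'=-(\mu+k_i)<0$, and we can take $v=\log(F_i(0)/F_i)$ as the independent variable on each profile:
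\[
\frac{dk_i}{dv}=-\frac{Q_i(k_i)}{\mu+k_i},\qquad
\frac{dz_i}{dv}=\frac{F_i(0)e^{-v}}{\mu+k_i}.
\]
By \eqref{Q}, the derivative of $k_1(v)-k_2(v)$ is positive at each of its zeros. Thus, $k_1(v)>k_2(v)$, and consequently $z_1(v)<z_2(v)$, for every $v>0$ in the common domain. So the two profiles never take the same value at the same $z>0$.
\end{proof}

\begin{lemma}\label{lem:compare}
Assume \eqref{signs} and $\e(p-\hp)\le0$. Consider an upper arc with vertex in $Y>n$ and a lower arc, both of width $L$. If $\e(\varphi_1(L)-\varphi_2(L))\le0$, then $\e(\Theta_1-\Theta_2)>0$.
\end{lemma}

\begin{proof}
By \eqref{integral}, it is enough to show that $\psi=\e(\varphi_1-\varphi_2)$ is negative on $(0,L)$. Subtracting the equations \eqref{riccati} of the two arcs, we obtain
\begin{equation}\label{psi}
\psi'=m\,\psi-\frac{(e^\ell-\varphi_1)(\varphi_1-1)}{e^\ell-1}\,(k_1-k_2),
\end{equation}
where $m$ is locally integrable on $(0,L]$ by Proposition \ref{prop:integral}.

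Let $\ell_*$ be the width of the chord of the upper arc on $Y=n$. On $(\ell_*,L)$, we have $k_1<0<k_2$ by \eqref{ksign}. Hence, $\psi\exp(\int_\ell^Lm)$ is strictly increasing on $[\ell_*,L]$, and $\psi<0$ on $[\ell_*,L)$.

Suppose that $\psi$ vanishes in $(0,\ell_*)$, and consider its largest zero in that interval. There, $\psi'\le0$, and so $k_1\ge k_2$ by \eqref{psi}. The profiles of the two chords of that width agree at some $z>0$ by Proposition \ref{prop:meet}, in contradiction with Lemma \ref{lem:apart}.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $p\ne\tp$ and $\e(p-\hp)\le0$. If system \eqref{sys} has a periodic orbit $\gamma$, then $\gamma$ is the only one, it is hyperbolic, and $p\in I$. It is attracting for $\M^+$ and repelling for $\M^-$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:signs}, \eqref{signs} holds. From \eqref{delta}, \eqref{ddelta}, and Lemma \ref{lem:compare}, we see that $\delta'(L)<0$ whenever $\delta(L)\le0$. Since $\delta(L_\gamma)=0$, the function $\delta$ is negative and strictly decreasing on $(L_\gamma,\infty)$. Thus, there is no periodic orbit outside $\gamma$. As periodic orbits are nested and $\gamma$ is arbitrary, it is unique. The derivative of the return map $P_2^{-1}\circ P_1$ at $X_\gamma$ is $e^{\Theta_1-\Theta_2}$, so Lemma \ref{lem:compare} also gives the hyperbolicity and the stability.

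We already know that $\e(p-\tp)>0$, and it remains to prove that $\e(p-p^*)<0$. Suppose that $p=p^*$. As $X\to0$, the orbit through $(X,Y_0)$ follows the polycycle in both time directions. Hence, $P_1(X)$ and $P_2(X)$ both tend to $\chi(Y_0)$. By \eqref{delta}, $\delta(L)\to0$ as $L\to\infty$, which is impossible for a negative decreasing function.

Suppose that $\e(p-p^*)>0$. For $\M^-$, Proposition \ref{prop:sep}(c) says that $\Gamma$ tends to $E$ or to $\gamma$. Neither can happen, since $\Gamma$ lies outside $\gamma$ and $\gamma$ is repelling. For $\M^+$, the same argument applies to $\Upsilon$ in backward time.
\end{proof}

\begin{lemma}\label{lem:monotone}
If system \eqref{sys} has a periodic orbit for an exponent $p_1\ne\tp$, then it has one for every $p$ strictly between $\tp$ and $p_1$.
\end{lemma}

\begin{proof}
Let $J$ be the interval between $\tp$, excluded, and $p_1$, included. By Proposition \ref{prop:signs}, $\e(p-\tp)>0$ on $J$. Define $Y_c=e^{s_c}\in(0,n)$ by $w(Y_c)=\tN/2$, and let
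\[
\Sigma=\{(X,Y_c):0<X<f(Y_c)\}.
\]
This segment does not depend on $p$, and $\dot Y>0$ on it. The function $\nu=1-w+h$ equals $\tN-2w$ for $Y<n$ and $N-2w$ for $Y>n$, so it has the sign of $s-s_c$. In the coordinates $(\log X,s)$, the vector field divided by $X$ has divergence $-\nu/X$. By Green's formula, every periodic orbit has points on both sides of $Y=Y_c$. By Remark \ref{shape}, it crosses this line transversally and meets $\Sigma$ exactly once.

Let $X^1$ be the abscissa of this intersection for the given orbit. Let $J_0$ be the set of $p\in J$ for which some periodic orbit meets $\Sigma$ at an abscissa $X\ge X^1$. We show that $J_0$ contains, with each of its points, all nearby exponents on the side of $\tp$, and that $J_0$ is closed in $J$. Since $p_1\in J_0$, this gives $J_0=J$.

Take $p\in J_0$ and a corresponding orbit, of period $T$, that starts on $\Sigma$ at the abscissa $X^\circ\ge X^1$. It crosses $Y=n$ transversally, so the return map $\Pi(X,p)$ on $\Sigma$ is of class $C^1$ near it. Put
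\[
\Omega(t)=X(t)\exp\int_t^T(X/p-h)\,dt',\qquad\text{so that}\qquad\dot\Omega=\nu\,\Omega.
\]
The derivative of the vector field with respect to $p$ is $(-X/p^2,0)$ in the coordinates $(\log X,s)$. The variational equation and an integration by parts give
\[
\dot s(T)\,\frac{\partial\log\Pi}{\partial p}(X^\circ,p)
=-\frac1{p^2}\int_0^T\Omega\,\dot s\,dt
=\frac1{p^2}\int_0^T(s-s_c)\,\nu\,\Omega\,dt>0.
\]
For $\M^+$, moving $p$ slightly towards $\tp$ increases it, and so $\Pi(X^\circ)>X^\circ$. The turn starting at $X^\circ$, closed by a piece of $\Sigma$, then bounds a positively invariant region whose only equilibrium is the source $E$. This region contains a periodic orbit, which meets $\Sigma$ to the right of $X^\circ$. For $\M^-$, the exponent decreases, $\Pi^{-1}(X^\circ)>X^\circ$, and $E$ is a sink, so the same argument works in backward time.

Now let $p_j\in J_0$ tend to $p\in J$. We may assume that the corresponding points of $\Sigma$ converge to a point $Z$, at which $X\ge X^1$ and $\dot Y\ge0$. Since $E$ is a hyperbolic sink or source, a fixed neighborhood of it meets no periodic orbit for exponents near $p$. By continuous dependence, the orbit of $Z$ stays in $\overline B$ and away from $E$. Moreover, it meets each open transversal segment in at most one point, because the approximating periodic orbits do. If it were not periodic, its limit sets would therefore contain no regular point, and it would join two saddles. Then it would be $\Gamma=\Upsilon$, and $\dot Y\ge0$ at $Z$ would contradict Proposition \ref{prop:sep}(a). So the orbit is periodic, $Z\in\Sigma$, and $p\in J_0$.
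\end{proof}

\subsection{Proof of Theorem \ref{main}}

Assume (C), that is, $\e(p^*-\hp)\le0$. Then $\hp\notin I$, and by Lemma \ref{lem:unique} there is no periodic orbit for $p=\hp$. By Lemma \ref{lem:monotone}, there is none when $\e(p-\hp)>0$ either. For the remaining exponents, Lemma \ref{lem:unique} and Proposition \ref{prop:sep}(d) give (b), (c), and the claim on hyperbolicity and stability. For $\M^-$ and $p>p^*$, Proposition \ref{prop:sep}(c) now shows that $\Gamma$ tends to $E$, which is (d).

Conversely, assume that $\e(p^*-\hp)>0$. For $p=p^*$, the orbit $\Gamma$ and the two connections on the axes form a polycycle around $E$. By \eqref{saddles}, the product of the hyperbolicity ratios of its saddles is
\[
R=\frac{(N+a)\big(p^*(\tN-2)-\tN-a\big)}{(2+a)(\tN+a)},
\qquad\text{and}\qquad \sgn(R-1)=\sgn(p^*-\hp)=\e.
\]
The vector field is polynomial near the saddles, and the connections cross $Y=n$ transversally. Composing the Dulac maps of the saddles (see \cite{Rou}) with the regular transitions, we find that the return map on $\Sigma$ satisfies $\log\Pi(X)/\log X\to R$ as $X\to0$.

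Consider $\M^-$. Then $R>1$, and we can fix a small $X$ with $\Pi(X)<X$. This inequality persists for $p$ slightly larger than $p^*$. For such $p$, the turn starting at $X$, closed by a piece of $\Sigma$, is a Jordan curve around $E$ that orbits cross only outwards. Since $E$ is a sink, there is a periodic orbit inside the curve. The separatrix $\Gamma$ starts outside the curve and remains there. By Proposition \ref{prop:sep}(c), it tends to a second periodic orbit. As $p\notin I$, both (b) and (c) fail. Furthermore, $XY$ is not constant on a periodic orbit, because $\frac d{dt}\log(XY)=2+a-cX$. Hence, the regular solution is pseudo-slow decaying and (d) fails.

For $\M^+$, we have $R<1$ and $E$ is a source. The same argument in backward time, with $\Upsilon$ in place of $\Gamma$, yields two periodic orbits for $p$ slightly smaller than $p^*$. So (b) and (c) fail again. \qed

\subsection{Proof of Theorem \ref{weights}}

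(a) Let $p\in I$. By Proposition \ref{prop:sep}(d), there is a periodic orbit. We apply Proposition \ref{prop:meet} to the common base of its two arcs. This provides levels $Y_2<Y_0<Y_1<N+a$ with the same $z$ and the same $F$. Put $\sigma=Y^{1/p}$, $\sigma_i=Y_i^{1/p}$, and $\sigma_*=n^{1/p}$. Up to a common constant factor, $dz$ is $g\,d\sigma$ and $dF$ is $(A-\mu g)\,d\sigma$. Therefore,
\begin{equation}\label{means}
\int_{\sigma_2}^{\sigma_1}g\,d\sigma=0,\qquad
\int_{\sigma_2}^{\sigma_1}A\,d\sigma=0,\qquad
\int_{\sigma_2}^{\sigma_1}h\,d\sigma=\alpha(\sigma_1-\sigma_2),
\end{equation}
where the last equality follows from the other two and \eqref{id2}.

The second equality forces $\sigma_1>\sigma_*$ and $A_2(\sigma_1-\sigma_2)=-(\tN-N)(\sigma_1-\sigma_*)$. Since $\xi=\alpha(\tN-N)+(N+a)A_2$, and $N+a-h=f$ for $Y>n$, we obtain
\begin{equation}\label{balance}
\frac{(\sigma_1-\sigma_2)\,\xi}{\tN-N}
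=\alpha(\sigma_1-\sigma_2)-(N+a)(\sigma_1-\sigma_*)
=\int_{\sigma_2}^{\sigma_*}h\,d\sigma-\int_{\sigma_*}^{\sigma_1}f\,d\sigma.
\end{equation}

We estimate the last two integrals. The first equality in \eqref{means} implies $\int_{\sigma_2}^{\sigma_*}g\,d\sigma<0$, that is, the mean of $w$ over $[\sigma_2,\sigma_*]$ exceeds $1+\alpha$. We also have $w(Y_2)>1+\alpha$, $w(n)=0$, and $p\,h\,d\sigma=-\sigma\,dw$. Thus,
\[
p\int_{\sigma_2}^{\sigma_*}h\,d\sigma=\sigma_2\,w(Y_2)+\int_{\sigma_2}^{\sigma_*}w\,d\sigma>(1+\alpha)\,\sigma_*.
\]
On the other hand, the hypothesis on $a$ gives
\[
p\int_{\sigma_*}^{\sigma_1}f\,d\sigma=\int_n^{Y_1}(N+a-Y)\,Y^{1/p-1}dY
\le\frac{(1+a)^2}{2n}\,\sigma_*\le\frac{\min\{N,\tN\}}2\,\sigma_*.
\]
Now, $2\alpha+2-\min\{N,\tN\}=\max\{A_1,A_2\}>0$ and $\sigma_*/(\sigma_1-\sigma_2)\ge n/(N+a)$. So \eqref{balance} yields
\[
\frac{\xi}{\tN-N}\ge\frac{n\,\max\{A_1,A_2\}}{2p\,(N+a)}\qquad\text{for every }p\in I.
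\]
Let $p\to p^*$. The limit of the right-hand side is positive, because $p^*$ lies strictly between $\tp$ and $p_N$. Hence, $\e\xi>0$ at $p^*$, that is, $\e(p^*-\hp)<0$. Finally, $(N-1)\min\{N,\tN\}>4$, so the hypothesis holds for $-1<a\le1$.

(b) Suppose that (C) holds along a sequence $a\to\infty$, and take $p=p^*$. Since $p^*$ lies between $\tp$ and $\hp$, the number $\alpha$ lies between
\[
\frac{\tN-2}2\qquad\text{and}\qquad\frac{(N+a)(\tN-2)}{N+\tN+2a}.
\]
Thus, $\alpha$ and $a/p$ both tend to $(\tN-2)/2>0$, and $\mu\to1$. Write $\Gamma$ as $X=\chi(Y)$, with $f<\chi<p(\tN-2)$, and set
\[
G_1=\int_n^{N+a}(\chi/p)^\mu\,Y^{\mu-2}dY,\qquad G_2=\int_0^n(\chi/p)^\mu\,Y^{\mu-2}dY.
\]
The function differentiated in \eqref{poho} vanishes at $S_1$ and $S_2$. Integrating \eqref{poho} along $\Gamma$, we get $A_1G_1+A_2G_2=0$. At $p^*$, both \eqref{signs} and $\e\xi\ge0$ hold, so $(N+a-\alpha)|A_2|\le\alpha|A_1|$. Consequently,
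\[
G_1\le\frac{\alpha\,G_2}{N+a-\alpha}\le\frac{\alpha}{N+a-\alpha}\cdot\frac{(\tN-2)^\mu\,n^{\mu-1}}{\mu-1},
\]
which is bounded, because $1/(\mu-1)=(2+a)/(2\alpha)$. However, $\chi>f>a/2$ for $n\le Y\le a/2$, and so
\[
G_1\ge\Big(\frac a{2p}\Big)^{\mu}\log\frac a{2n}\longrightarrow\infty.
\]
This contradiction completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}

The equilibrium $E$ corresponds to $C_0r^{-\alpha}$, and the convergence of $\Gamma$ to $E$ in case (a) was shown in the proof of Theorem \ref{main}.

Let $u$ be a positive radial solution near the origin with $u\to\infty$ as $r\to0$. By \eqref{pde}, each critical point of $u$ is a strict maximum, so $u'<0$. Hence, $u$ determines an orbit of \eqref{sys} that is defined for all large negative $t$. Along it, $Y<N+a$, since otherwise the inequality $-\dot Y>Y(Y-N-a)$ would make $Y$ blow up in finite backward time. Also, $X$ is bounded in backward time, since $\dot X>0$ for $X\ge p(\tN-2)$.

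For the exponents under consideration, there is no periodic orbit, by Theorem \ref{main}. By Proposition \ref{prop:sep}(c), the orbit tends to an equilibrium as $t\to-\infty$. This equilibrium is not a saddle, because the orbit is not $\Gamma$. So it is $E$, and $r^\alpha u\to C_0$ as $r\to0$. In case (a), $E$ is a sink, and therefore the orbit is $E$ itself. \qed

\end{document}
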